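\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[compact]{titlesec}
\usepackage{enumitem}
\KOMAoptions{DIV=13}
\titleformat{\section}[hang]{\Large\sffamily\bfseries}{\thesection}{0.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\S\,\thesubsection}{0.35em}{}[.\hspace*{.5em}]
\setlist[enumerate]{label=(\arabic*),leftmargin=2em}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{mainremark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
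\newcommand{\bbA}{\mathbb{A}}
\newcommand{\HS}{\mathbb{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Sig}{\operatorname{Sig}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rT}{\,{}^{\mathrm t}\!}
\newenvironment{psmatrix}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}

\begin{document}

\begin{flushleft}
{\sffamily\huge Signatures in the Fourier series of\\[.2em]
real-analytic Siegel cusp forms}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent
\textbf{Abstract:}
The Fourier series of a real-analytic Siegel cusp form of degree $n$ is indexed by symmetric matrices, which need not be positive definite. We determine, in every degree, which sets of signatures can occur. For a cusp form that generates an irreducible representation, the numbers of negative eigenvalues of the nondegenerate indices fill an interval $[a,n-b]$. Such an interval occurs if and only if $a+b+\min(a,b)\le n$, apart from seven further cases, up to symmetry, in degrees $2$, $3$, $4$, $5$, $6$, and $8$. The same condition describes the walls that the Harish-Chandra module of a cusp form can have. In degree at least $5$, it follows that a cusp form supported on a single signature is almost holomorphic or almost antiholomorphic, and we obtain the same conclusion for irreducible cusp forms that are harmonic in the sense of Maass. We use neither the Ramanujan conjecture nor the endoscopic classification.
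\\[.35em]
\textsf{\textbf{Siegel cusp forms}} {\tiny$\blacksquare$}
\textsf{\textbf{almost holomorphic modular forms}} {\tiny$\blacksquare$}
\textsf{\textbf{Harish-Chandra modules}}
\\[.15em]
\textsf{\textbf{MSC Primary: 11F46}} {\tiny$\blacksquare$}
\textsf{\textbf{MSC Secondary: 11F27, 11F30, 11F70, 22E46}}
}

\vspace{1.5em}

\noindent
A real-analytic Siegel modular form of degree $n$ has a Fourier series
\[
  F(X+iY)=\sum_T c(F;T,Y)\,e^{2\pi i\tr(TX)},
\]
where $T$ runs through rational symmetric $n\times n$ matrices. Over the real numbers, $T$ has two invariants: its rank and its signature. The ranks that occur are well understood. Howe~\cite{How82} showed that rank is an invariant of unitary representations, and Li~\cite{Li92} proved that every nonzero cusp form has a nonzero coefficient of rank $n$.

Signatures behave in a more varied way. Holomorphic cusp forms, and Shimura's~\cite{Shi87} almost holomorphic ones, are supported on positive definite $T$. Typical Siegel-Maass forms involve all signatures. In degree $2$ there are also cusp forms that are supported on indefinite $T$ only~\cite{HP83,Miy04}.

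Restrictions on signatures are closely tied to \emph{walls} in the set of $K$-types of a Harish-Chandra module. Bringmann, Richter, and Westerholt-Raum~\cite{BRW16} used such walls to study Poincar\'e series attached to products of holomorphic forms and the harmonic Siegel-Maass forms of~\cite{BRR12}. Their guiding idea is that cuspidality leaves few possibilities for a module with walls, and can force it to be almost holomorphic. They work in degree $2$, assume the generalized Ramanujan conjecture for $\GL_4$, and invoke Arthur's classification.

The aim of this paper is to find exactly what cuspidality implies for signatures and for walls, unconditionally and in all degrees. We allow all congruence subgroups and all integral or half-integral weights, scalar or vector-valued. A cusp form is called \emph{irreducible} if it generates an irreducible representation of the real group. Every cusp form is a finite sum of irreducible ones. Let $\ind(T)$ be the number of negative eigenvalues of $T$, and set
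\[
  \Sig(F):=\big\{\ind(T)\,:\,\det T\ne0,\ c(F;T,\,\cdot\,)\ne0\big\}\subseteq\{0,\dots,n\}.
\]
We call a pair $(a,b)$ of nonnegative integers \emph{admissible} in degree $n$ if
\begin{equation}\tag{$\ast$}\label{eq:main}
  a+b+\min(a,b)\le n,
\end{equation}
or if, up to order, it is one of the following seven \emph{exceptional} pairs.
\[
\begin{array}{c|ccccccc}
 n & 2&3&4&4&5&6&8\\\hline
 (a,b)&(1,1)&(1,2)&(1,3)&(2,2)&(2,2)&(2,3)&(3,3)
\end{array}
\]

\begin{maintheorem}\label{thm:I}
If $F$ is an irreducible cusp form of degree $n$, then $\Sig(F)=\{a,a+1,\dots,n-b\}$ for an admissible pair $(a,b)$. Every admissible pair arises in this way.
\end{maintheorem}

Write highest weights of $K$-types as $\lambda_1\ge\dots\ge\lambda_n$. We say that a Harish-Chandra module has \emph{walls of type $(a,b)$} if, as $\lambda$ runs through its $K$-types, the last $a$ entries are bounded above and the first $b$ entries are bounded below.

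\begin{maintheorem}\label{thm:II}\leavevmode
\begin{enumerate}
\item There is a nonzero cusp form of degree $n$ whose Harish-Chandra module has walls of type $(a,b)$ if and only if $(a,b)$ is admissible.
\item Let $n\ge5$. If $F$ is a cusp form and $\Sig(F)$ has only one element, then $F$ is almost holomorphic or almost antiholomorphic.
\item Let $n\ge5$. Every cusp form that is harmonic in the sense of Maass is the sum of an almost holomorphic and an almost antiholomorphic cusp form.
\end{enumerate}
\end{maintheorem}

\begin{mainremark}\leavevmode
\begin{enumerate}
\item The restriction in Theorem~\ref{thm:I} is global. Every single signature $(p,q)$ occurs for some unitary representation, since the Weil representation attached to $\rmO(p,q)$, $p+q=n$, is supported on it. In contrast, Proposition~\ref{prop:discrete} shows that \eqref{eq:main} is the inequality that governs the discrete series. For $n\ge9$, therefore, cusp forms have no walls beyond those of tempered representations, although many cusp forms are not tempered.
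\item The exceptional pairs come from indefinite anisotropic quadratic forms over $\QQ$, which exist only in dimensions $2$, $3$, and $4$. They show that part (2) of Theorem~\ref{thm:II} fails for $2\le n\le4$. Our examples have integral weight, except those for the exceptional pairs in degrees $3$ and $6$. We do not decide here whether these two pairs also occur in integral weight.
\item Our global input is the theorem that the largest nilpotent orbits attached to a cusp form have anisotropic stabilizers. It goes back to Ginzburg, Rallis, and Soudry~\cite{GRS03}, and we use the version of Gomez, Gourevitch, and Sahi~\cite{GGS21}. Jiang and Liu~\cite{JL16} combined results of this kind with the isotropy of quadratic forms in five variables to exclude Arthur parameters from the cuspidal spectrum over totally imaginary fields. Over $\QQ$, definite forms are anisotropic in every dimension, and one has to keep track of signs at the real place. This is the role of Proposition~\ref{prop:whittaker}. No result of~\cite{BRW16} is used.
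\end{enumerate}
\end{mainremark}

We proceed as follows. Section~\ref{sec:small} illustrates Theorem~\ref{thm:I} in degrees $1$ and $2$. In Section~\ref{sec:siegel}, we recall real-analytic Siegel modular forms and show that $\Sig(F)$ is an interval. In Section~\ref{sec:walls}, we turn Fourier coefficients into approximate eigenvectors of the Lie algebra, and we relate them to walls. Section~\ref{sec:construction} constructs cusp forms for all admissible pairs, by Poincar\'e series if \eqref{eq:main} holds and by theta series otherwise. In Section~\ref{sec:cuspidal}, we show that no other pair occurs, and we prove both theorems.

\section{Signatures in degrees one and two}\label{sec:small}

This section is not needed for the proofs. For elliptic modular forms, there are three intervals. The set $\{0\}$ belongs to almost holomorphic forms, whose weights under lowering and raising are bounded below. The set $\{1\}$ belongs to their complex conjugates, and $\{0,1\}$ belongs to Maass cusp forms, which have no wall.

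In degree $2$, there are six intervals. The last column of the following table gives the walls in the terminology of~\cite{BRW16}.
\[
\begin{array}{c|c|l|l}
\Sig(F)&(a,b)&\text{example}&\text{walls}\\\hline
\{0,1,2\}&(0,0)&\text{principal series}&\text{none}\\
\{0,1\}&(0,1)&\text{large discrete series}&\rightarrow\\
\{1,2\}&(1,0)&\text{large discrete series}&\downarrow\\
\{0\}&(0,2)&\text{almost holomorphic forms}&\rightarrow\text{ and }\uparrow\\
\{2\}&(2,0)&\text{almost antiholomorphic forms}&\downarrow\text{ and }\leftarrow\\
\{1\}&(1,1)&\text{theta series}&\rightarrow\text{ and }\downarrow
\end{array}
\]
The last row violates \eqref{eq:main}. It is realized by theta series for the form $x^2-2y^2$ that are odd under reflections. These are cuspidal because that form has no rational zero. By Meyer's theorem, every indefinite form in at least five variables has one, so the construction stops after degree $4$. Theorem~\ref{thm:I} says that nothing replaces it. For example, an irreducible cusp form of degree $n\ge9$ whose set of signatures is symmetric under $T\mapsto-T$ has more than $n/3$ different signatures.

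\section{Real-analytic Siegel modular forms}\label{sec:siegel}

Let $G$ be the metaplectic double cover of $\Sp_n(\RR)\subset\GL_{2n}(\RR)$, and let $\fg$ be its real Lie algebra. Let $K\subset G$ be the preimage of the group of symplectic matrices $\begin{psmatrix}A&B\\-B&A\end{psmatrix}$, which we identify with $\mathrm U_n$ via $A+iB$. As usual, $\fg_\CC=\fk_\CC\oplus\fp^+\oplus\fp^-$, where $\fp^+$ raises and $\fp^-$ lowers the weight. The group $N$ of matrices $n(X)=\begin{psmatrix}I&X\\0&I\end{psmatrix}$ lifts to $G$. Its normalizer $P$ is the Siegel parabolic subgroup. For an algebraic group $H$ over $\QQ$, we write $[H]=H(\QQ)\backslash H(\bbA)$.

\subsection{Cusp forms}
A weight is an irreducible holomorphic representation $\sigma$ of the double cover of $\GL_n(\CC)$. To a function $F$ on the Siegel upper half space $\HS^{(n)}$ with values in $\sigma$, we attach the function $g\mapsto\sigma(j(g,iI))^{-1}F(g\cdot iI)$ on $G$, where $j$ is the usual factor of automorphy.

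\begin{definition}
We call $F$ a \emph{cusp form} if the coordinates of this function are cuspidal automorphic forms for a congruence subgroup $\Gamma$, which is lifted to $G$ by the theta multiplier. It is \emph{almost holomorphic} if they are annihilated by a power of $\fp^-$, and \emph{almost antiholomorphic} if they are annihilated by a power of $\fp^+$.
\end{definition}

The coordinates generate a unitary representation $\pi(F)\subset L^2(\Gamma\backslash G)$, which is a finite sum of irreducible ones. We call the irreducible representations of $G$ that arise in this way \emph{cuspidal}. They are the real components of the irreducible cuspidal automorphic representations of $\Mp_n(\bbA)$, genuine or not.

\begin{definition}
A cusp form $F$ of scalar weight $k$ is \emph{harmonic in the sense of Maass} if, for some $\alpha,\beta\in\CC$ with $\alpha-\beta=k$, the function $\det(Y)^{-\beta}F$ is annihilated by the matrix-valued operator
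\[
  \Omega_{\alpha,\beta}=-4Y\rT(Y\partial_{\overline Z})\partial_Z-2i\beta Y\partial_Z+2i\alpha Y\partial_{\overline Z}.
\]
\end{definition}

The kernel of $\Omega_{\alpha,\beta}$ is stable under the slash action of type $(\alpha,\beta)$; see~\cite{Maa71}. The case $n=2$, $\alpha=\frac12$ is the one considered in~\cite{BRR12}.

\subsection{The spectrum of $N$}
Given a unitary representation $\pi$ of $G$, there is a projection-valued measure $E$ on the real symmetric matrices such that $\pi(n(X))=\int e^{2\pi i\tr(TX)}\,dE(T)$. Let $\cS(\pi)$ be its support. This is a closed set, invariant under $T\mapsto\rT ATA$ for $A\in\GL_n(\RR)$. Set
\[
  \Sig(\pi):=\{\ind(T)\,:\,T\in\cS(\pi),\ \det T\neq0\}.
\]

\begin{lemma}\label{la:spectrum}
For a cusp form $F$, the set $\cS(\pi(F))$ is the smallest closed $\GL_n(\RR)$-invariant set $\cS$ that contains all $T$ with $c(F;T,\,\cdot\,)\ne0$. In particular, $\Sig(F)=\Sig(\pi(F))$.
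\end{lemma}
\begin{proof}
Let $\phi$ be a right translate of a coordinate of the function attached to $F$, and expand $\phi(n(X)g)=\sum_T\phi_T(g)e^{2\pi i\tr(TX)}$. Since $G=PK$, we have $c(F;T,\,\cdot\,)=0$ if and only if $\phi_T=0$ for all such $\phi$. Let $f$ be a Schwartz function on $N$, and put $\hat f(T)=\int f(X)e^{2\pi i\tr(TX)}\,dX$. If $p\in P$ has upper left block $A$, then
\begin{equation}\label{eq:convolution}
  (\pi(f)\phi)(p)=\sum_T\phi_T(p)\,\hat f(\rT ATA).
\end{equation}
If $\hat f$ vanishes on $\cS$, then $\pi(f)\phi$ vanishes on $\Gamma P$. This set is dense in $G$ by~\cite[Lemma~8.5]{Mos73}, so $\pi(f)=0$. Hence $\cS(\pi(F))\subseteq\cS$. Conversely, if $T\notin\cS(\pi(F))$, choose $f$ with $\pi(f)=0$ and $\hat f(T)=1$. Then \eqref{eq:convolution} for $p\in N$ gives $\phi_T(1)=0$ for all $\phi$.
\end{proof}

Howe~\cite{How82} proved that, for an irreducible unitary representation of $G$, the measure $E$ is concentrated on the matrices of one fixed rank. If $\Sig(\pi)$ is not empty, this rank is $n$.

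\begin{proposition}\label{prop:interval}
Let $\pi$ be irreducible and unitary, with $\Sig(\pi)\ne\emptyset$.
\begin{enumerate}
\item The set $\Sig(\pi)$ consists of consecutive integers.
\item If $\Sig(\pi)=\{0\}$, then every $K$-finite vector is annihilated by a power of $\fp^-$. If $\Sig(\pi)=\{n\}$, the same holds with $\fp^+$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $0<j<n$ and $j\notin\Sig(\pi)$. The projection $E_j=E(\{T:\ind(T)<j\})$ commutes with $\pi(P)$. Let $T'$ be the upper left block of $T$ of size $n-1$. We have $\ind(T)-1\le\ind(T')\le\ind(T)$, and $\ind(T)\ne j$ almost everywhere. Therefore $E_j=E(\{T:\ind(T')<j\})$. This is a spectral projection for the subgroup of those $n(X)$ for which the last row of $X$ vanishes. So $E_j$ also commutes with the copy of $\Mp_1(\RR)$ that acts on the coordinates $n$ and $2n$. That group and $P$ generate $G$. Hence $E_j$ is $0$ or $1$, which proves (1).

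If $\Sig(\pi)=\{0\}$, then $-i\pi\begin{psmatrix}0&I\\0&0\end{psmatrix}\ge0$. Conjugating, we find $-i\pi\begin{psmatrix}0&0\\-I&0\end{psmatrix}\ge0$. The sum of these operators acts on the $K$-type $\lambda$ by $\lambda_1+\dots+\lambda_n$, and $\fp^-$ lowers this number by $2$. This proves the first statement of (2). The second follows by complex conjugation.
\end{proof}

\section{Harish-Chandra modules with walls}\label{sec:walls}

Throughout this section, $\pi$ is a unitary representation of $G$, and $\pi^\infty$ is its Fr\'echet space of smooth vectors.

\subsection{Approximate eigenvectors}
Let $\Xi(\pi)$ be the set of $\xi\in\fg$ for which there are unit vectors $v_j\in\pi^\infty$ and numbers $t_j\to\infty$ such that
\begin{equation}\label{eq:approximate}
  \big\|\big(t_j^{-1}\pi(X)-i\tr(\xi X)\big)v_j\big\|\longrightarrow0\qquad\text{for all $X\in\fg$.}
\end{equation}
This is a variant of Howe's wave front set~\cite{How81}. It is invariant under conjugation by $G$. Denote the lower left $n\times n$ block of $\xi$ by $C(\xi)$. Taking $X$ in the Lie algebra of $N$ and using that $\cS(\pi)$ is a closed cone, we see that
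\begin{equation}\label{eq:block}
  C(\xi)\in\cS(\pi)\qquad\text{for all $\xi\in\Xi(\pi)$.}
\end{equation}

Suppose that $\operatorname{ad}h$, for some $h\in\fg$, is diagonalizable with integral eigenvalues. Let $\fg_m$ be its eigenspaces, put $\fu=\bigoplus_{m\ge2}\fg_m$, and let $\xi\in\fg_{-2}$. A \emph{Whittaker functional for $(h,\xi)$} is a continuous linear form $\ell$ on $\pi^\infty$ with
\[
  \ell\big(\pi(\exp Y)v\big)=e^{i\tr(\xi Y)}\,\ell(v)\qquad(Y\in\fu).
\]
Matumoto~\cite{Mat87} showed that such a functional constrains the complex orbit of $\xi$. We need to control the real orbit, as M\oe glin and Waldspurger~\cite{MW87} did for rational orbits over $p$-adic fields.

\begin{proposition}\label{prop:whittaker}
If $\pi$ has a nonzero Whittaker functional for $(h,\xi)$, then $\xi\in\Xi(\pi)$.
\end{proposition}
\begin{proof}
Put $\varphi(X)=\tr(\xi X)$, which vanishes on $\fg_m$ for $m\ne2$. For $t\ge1$, set
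\[
  a_t=\exp(-h\log t),\qquad \ell_t=\ell\circ\pi(a_t)^{-1},\qquad D_X=t^{-2}\pi(X)-i\varphi(X).
\]
Then $\pi(X)\pi(a_t)=t^m\pi(a_t)\pi(X)$ for $X\in\fg_m$. The operators $\rho_t(y)=e^{-it^2\varphi(y)}\pi(\exp y)$, $y\in\fu$, form a unitary representation of $\exp\fu$, under which $\ell_t$ is invariant. For $\beta\in C_c^\infty(\fu)$ and $w\in\pi^\infty$, define
\[
  v_t(\beta,w)=\int_{\fu}\beta(Y)\,\rho_t(Y/t)\,\pi(a_t)w\;dY.
\]
These vectors are bounded in $t$, and
\begin{equation}\label{eq:value}
  \ell_t\big(v_t(\beta,w)\big)=\ell(w)\int_\fu\beta(Y)\,dY.
\end{equation}

We claim that $D_Xv_t(\beta,w)$ is a finite sum of terms $t^{-r}v_t(\beta',w')$, where $r\ge1$ and $\beta'$, $w'$ do not depend on $t$. Fix a basis $X_\nu$ of $\fg$ that consists of eigenvectors of $\operatorname{ad}h$. Write $\Ad(\exp(-y))X=\sum_\nu c_\nu(y)X_\nu$ with polynomials $c_\nu$. Then
\[
  D_X\,\rho_t(y)=\rho_t(y)\Big(\sum_\nu c_\nu(y)D_{X_\nu}+i\varphi\big(\Ad(\exp(-y))X-X\big)\Big).
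\]
We insert $y=Y/t$ and examine three kinds of terms. The last term is a polynomial in $y$ without constant term, so it has the required form. If $X_\nu\in\fg_m$ with $m\le1$, then $D_{X_\nu}\pi(a_t)w=t^{m-2}\pi(a_t)\pi(X_\nu)w$, which has the required form as well. Finally, if $X_\nu\in\fu$, then $\rho_t(y)D_{X_\nu}=t^{-2}(L_\nu\rho_t)(y)$, where $L_\nu$ is the left invariant vector field of $X_\nu$. In the coordinate $Y$, this field is $t$ times a vector field whose coefficients are polynomials in $Y/t$. Integration by parts then proves the claim.

Call a product of $r$ operators $D_{X_\nu}$ a word of length $r$. By the claim, $\|Dv_t(\beta,w)\|\ll t^{-r}$ for every word $D$ of length $r$.

Now suppose that $\xi\notin\Xi(\pi)$. Then $\|v\|\ll\sum_\nu\|D_{X_\nu}v\|$, uniformly for $v\in\pi^\infty$ and all large $t$. Applying this repeatedly, we obtain $\|Dv_t(\beta,w)\|\ll_rt^{-r}$ for every word $D$, including the empty one, and for \emph{every} $r$. On the other hand, the continuity of $\ell$ gives a number $r_0$ such that
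\[
  |\ell_t(v)|\ll t^{r_0}\sum_D\|Dv\|,
\]
where $D$ runs through the words of length at most $r_0$. Hence the left hand side of \eqref{eq:value} tends to $0$ for all $\beta$ and $w$, and $\ell=0$.
\end{proof}

\subsection{Walls and Fourier series}
Restricting approximate eigenvectors to $K$ links Fourier coefficients to $K$-types.

\begin{proposition}\label{prop:walls}
If a cuspidal representation $\pi$ has walls of type $(a,b)$, then $\Sig(\pi)\subseteq\{a,\dots,n-b\}$.
\end{proposition}
\begin{proof}
Write $\pi=\pi(F)$, and suppose that $c(F;T,\,\cdot\,)\ne0$. The $T$-th Fourier coefficient is continuous on $\pi^\infty$ by the Sobolev inequality. It is a nonzero Whittaker functional for
\[
  h=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad\xi=\begin{pmatrix}0&0\\2\pi T&0\end{pmatrix}.
\]
Proposition~\ref{prop:whittaker} provides vectors $v_j$ as in \eqref{eq:approximate}. The restriction of $X\mapsto\tr(\xi X)$ to $\fk$ corresponds to the Hermitian matrix $2\pi T$.

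The action of $\fk$ commutes with the projections to $K$-isotypic components. So \eqref{eq:approximate} continues to hold for $X\in\fk$ if we replace $v_j$ by a suitable normalized isotypic component, of highest weight $\lambda^{(j)}$ say. The quadratic Casimir element of $\fk$ shows that $\lambda^{(j)}\ll t_j$. Thus the operators $t_j^{-1}\pi(X)$, $X\in\fk$, are uniformly bounded on these components, and the $v_j$ are also approximate eigenvectors of their products. We apply this to the center of the enveloping algebra of $\fk$. It follows that every symmetric polynomial in $\lambda^{(j)}/t_j$ converges to its value at the eigenvalues of $2\pi T$. Hence $\lambda^{(j)}/t_j$ converges to the decreasing sequence of these eigenvalues. The walls now imply that the last $a$ eigenvalues are nonpositive and the first $b$ are nonnegative.
\end{proof}

\section{Poincar\'e series and theta series}\label{sec:construction}

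\subsection{Poincar\'e series}
We first treat the pairs that satisfy \eqref{eq:main}.

\begin{proposition}\label{prop:discrete}
Let $(a,b)\ne(0,0)$ satisfy \eqref{eq:main}. There is a cuspidal discrete series representation $\pi$ of $\Sp_n(\RR)$ with walls of type $(a,b)$ and $\Sig(\pi)=\{a,\dots,n-b\}$.
\end{proposition}
\begin{proof}
Choose signs $\epsilon_1,\dots,\epsilon_n$ whose partial sums, including the empty one, have minimum $-a$ and maximum $b$. The shortest walk from $0$ that visits both $-a$ and $b$ has length $a+b+\min(a,b)$, so this is possible precisely when \eqref{eq:main} holds. Let $x\in\ZZ^n$ have entries $x_i=\epsilon_i(n+1-i)$. We view $x$ as a weight of the diagonal torus of $\mathrm U_n$, and we call a root positive if it is positive on $x$. Let $\delta$ be the sum of the positive noncompact roots.

For a positive integer $t$, let $\pi_t$ be the discrete series representation for this positive system whose lowest $K$-type has extremal weight $tx+\delta$. A unit vector $v_t$ of this weight in the lowest $K$-type is annihilated by the positive compact and the negative noncompact root vectors~\cite{VZ84}. For large $t$, the $K$-finite matrix coefficients of $\pi_t$ are integrable, and their Poincar\'e series over principal congruence subgroups are cusp forms~\cite{Bor66}. As the level grows, these converge pointwise to the matrix coefficient, so they do not all vanish. Hence $\pi_t$ is cuspidal.

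We next find the walls. Filter the Harish-Chandra module of $\pi_t$, starting from its lowest $K$-type. The associated graded module $M$ over $S(\fp^+\oplus\fp^-)$ is generated by the $K$-translates of $v_t$. Therefore every point in the support of $M$ has a $K$-conjugate at which all negative noncompact root vectors vanish. The root vectors in $\fp^+$ form a symmetric matrix, whose entry $(i,j)$ vanishes at such a point if $x_i+x_j<0$. Choose $r$ with $\epsilon_1+\dots+\epsilon_r=-a$. The columns $j\le r$ with $\epsilon_j=-1$ have nonzero entries only in the rows $i\le r$ with $\epsilon_i=1$. So the matrix has rank at most $n-a$. In the same way, the matrix formed by $\fp^-$ has rank at most $n-b$ on the support of $M$.

Let $R^+$ be the quotient of $S(\fp^+)$ by the minors of size $n-a+1$, and let $R^-$ be the quotient of $S(\fp^-)$ by the minors of size $n-b+1$. A power of the ideal generated by all these minors annihilates $M$. Hence all $K$-types of $M$ occur in $M_0\otimes R^+\otimes R^-$ for some finite dimensional representation $M_0$ of $K$. By classical invariant theory, the highest weights of $R^+$ are nonnegative and end in $a$ zeros, while those of $R^-$ are nonpositive and begin with $b$ zeros. If $\lambda$ occurs in $\mu\otimes\nu$, then $\mu_i+\nu_n\le\lambda_i\le\mu_i+\nu_1$. Thus $\pi_t$ has walls of type $(a,b)$, and $\Sig(\pi_t)\subseteq\{a,\dots,n-b\}$ by Proposition~\ref{prop:walls}.

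It remains to show that both endpoints occur. For each root $\gamma$, one of the root vectors $X_{\pm\gamma}$ annihilates $v_t$. Their commutator then shows that the other one maps $v_t$ to a vector of norm $O(t^{1/2})$. Consequently,
\[
  \big\|\big(t^{-1}\pi_t(X)-i\tr(\xi X)\big)v_t\big\|\longrightarrow0,\qquad
  \xi=\frac12\begin{pmatrix}0&-\operatorname{diag}(x)\\ \operatorname{diag}(x)&0\end{pmatrix}.
\]
The same holds for any conjugate $\xi'$ of $\xi$, with $v_t$ replaced by a translate. If $C(\xi')$ is nondegenerate, we conclude that $\ind C(\xi')\in\Sig(\pi_t)$ for large $t$.

The matrices $C(\xi')$ are the Gram matrices of the quadratic form $\frac12\sum_ix_i(u_i^2+u_{n+i}^2)$ on the Lagrangian subspaces of $\RR^{2n}$. All but $a$ of the indices $j$ with $\epsilon_j=-1$ can be matched with distinct indices $i<j$ with $\epsilon_i=1$. For each matched pair, take the graph of an isometry from the $i$-th symplectic coordinate plane to the $j$-th one that reverses the symplectic form. The quadratic form is positive definite on this graph, because $x_i+x_j>0$. In every unmatched plane, take a line. The sum of these spaces is a Lagrangian subspace on which the form is nondegenerate with exactly $a$ negative eigenvalues. So $a\in\Sig(\pi_t)$. By symmetry $n-b\in\Sig(\pi_t)$, and Proposition~\ref{prop:interval} finishes the proof.
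\end{proof}

\begin{lemma}\label{la:full}
There is a cuspidal representation $\pi$ of $\Sp_n(\RR)$ with $\Sig(\pi)=\{0,\dots,n\}$.
\end{lemma}
\begin{proof}
Let $f=\bigotimes_vf_v$ be a compactly supported function on $\Sp_n(\bbA)$ of the following kind: $f_\infty$ is smooth, $f_2$ is a supercuspidal matrix coefficient, $f_3$ is the characteristic function of the principal congruence subgroup of level $3^r$, and the other $f_p$ are those of $\Sp_n(\ZZ_p)$. The Poincar\'e series $\sum_{\gamma\in\Sp_n(\QQ)}f(\gamma g)$ is square integrable and cuspidal. On a given compact subset of $\Sp_n(\RR)$ and for large $r$, its diagonal matrix coefficient is a positive multiple of that of $f_\infty\in L^2(\Sp_n(\RR))$, since only $\gamma=1$ survives unfolding. Hence every irreducible tempered representation is a limit of cuspidal ones in the Fell topology.

The restriction to $N$ of an irreducible unitary principal series is a multiple of $L^2(N)$. The condition that $\cS(\pi)$ meets both the positive and the negative definite matrices is open in the Fell topology. So it holds for some cuspidal $\pi$, and we apply Proposition~\ref{prop:interval}.
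\end{proof}

\subsection{Theta series}
Let $V$ be a nondegenerate quadratic space over $\QQ$. Write $\theta_V(g,h;\Phi)$ for the theta kernel on $\Mp_n(\bbA)\times\rmO(V)(\bbA)$ attached to a Schwartz function $\Phi$ on $V(\bbA)^n$. For a space $\Sigma$ of cusp forms on $\rmO(V)(\bbA)$ that is stable under right translation, let $\Theta_n(\Sigma)$ be its theta lift. We need three standard facts.
\begin{enumerate}[label=(T\arabic*),leftmargin=3em]
\item The $T$-th Fourier coefficient of $\Theta_n(\Sigma)$ vanishes unless $V$ represents $T$. If $T$ is nondegenerate and $V\cong T\perp U$, then it is nonzero if and only if some $f\in\Sigma$ has nonzero integral over $[\rmO(U)]$. This follows by unfolding.
\item The lift of a cusp form, in either direction, is cuspidal if its lifts to all smaller members of the Witt tower vanish~\cite{Ral84}.
\item Over $\QQ_p$, the following parts of the conservation relations hold~\cite{Ral84,KR05,SZ15}. If an irreducible representation of $\rmO(V)$ occurs in the theta correspondence with $\Mp_j$, then its twist by $\det$ does not occur with $\Mp_n$ for $n<\dim V-j$. If an irreducible representation of $\Mp_j$ occurs with both $V$ and $V'$, and if the anisotropic kernel of $V\perp(-V')$ has dimension $4$, then $\dim V+\dim V'\ge4j+4$.
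\end{enumerate}
On every adelic orthogonal group, we have the automorphic character $\varepsilon(h)=\det(h_5)\det(h_\infty)$. The quadratic form
\[
  Q=\langle1,-2,-5,10\rangle
\]
is anisotropic over $\QQ_5$. The first construction below is that of Howe and Piatetski-Shapiro~\cite{HP83}. The second alternates theta lifts with sign twists, as M\oe glin~\cite{Moe96} did for $p$-adic groups.

\begin{proposition}\label{prop:theta}
For every exceptional pair $(a,b)$ in degree $n$, there is a cuspidal representation $\pi$ with walls of type $(a,b)$.
\end{proposition}
\begin{proof}
Complex conjugation interchanges $a$ and $b$, so we may assume that $a\le b$. It suffices to find a nonzero cuspidal lift $\Theta_n(\Sigma)$ from a space $V$ of signature $(n-a,n-b)$. Indeed, an irreducible summand $\pi$ then occurs in the real theta correspondence with $V$. In the Fock model, $\fp^+$ acts by multiplication with a symmetric matrix of quadratic polynomials of rank at most $n-a$, plus operators that lower the degree. The same holds for $\fp^-$ with rank at most $n-b$. By~\cite{How89}, the Harish-Chandra module of $\pi$ is a quotient of the module generated by a finite dimensional space of joint harmonics, and the filtration by degree on that module is the one induced by the enveloping algebra. So the minors of sizes $n-a+1$ and $n-b+1$ annihilate the graded module, and we obtain the walls as in the proof of Proposition~\ref{prop:discrete}.

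Let $n\le4$. We take for $V$ one of the anisotropic spaces
\[
  \langle1,-2\rangle,\qquad\langle1,-2,10\rangle,\qquad\langle1,-2,5,10\rangle,\qquad Q.
\]
The third is isometric to $Q$ over $\QQ_5$. They have dimension $n$ and the required signatures. By (T1), the lift $\Theta_n(\varepsilon)$ is nonzero. Since $V$ is anisotropic, an $n$-tuple in $V$ with singular Gram matrix is fixed by the orthogonal group of a nonzero nondegenerate subspace, and $\varepsilon$ is nontrivial on the adelic points of that group. So all singular Fourier coefficients of $\Theta_n(\varepsilon)$ vanish. This implies cuspidality, because the constant term along a standard maximal parabolic subgroup involves only matrices $T$ with a zero row.

For $n=5,6,8$, let $H$ be the hyperbolic plane. We decompose $Q=V_0\perp(-V')$ and put $V=V_0\perp H^{2j}$, according to the following table. In each case, $n=\dim V-j$.
\[
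\begin{array}{c|c|c|c|c}
n&V_0&V'&j&\text{signature of }V\\\hline
5&\langle1,-2\rangle&\langle5,-10\rangle&1&(3,3)\\
6&\langle1,-2,10\rangle&\langle5\rangle&1&(4,3)\\
8&\langle1,-2\rangle&\langle5,-10\rangle&2&(5,5)
\end{array}
\]
Choose an irreducible cuspidal representation $\tau$ of $\Mp_j(\bbA)$ that is a theta lift from $\rmO(V')$. In the last two cases, we take a summand of $\Theta_j(\varepsilon)$, which is nonzero and cuspidal by the argument just given. In the first case, we take the Maass wave forms attached to a character of infinite order of $[\mathrm{SO}(V')]$.

Let $\Sigma'$ be the space spanned by the functions $h\mapsto\int_{[\Sp_j]}\theta_V(g,h;\Phi)\overline{f(g)}\,dg$ with $f\in\tau$. We have $\dim V+\dim V'=4j+4$. By (T3), the component $\tau_5$ occurs with no smaller member of the Witt tower of $V$. So $\Sigma'$ is cuspidal by (T2). Put $\Sigma=\Sigma'\otimes\varepsilon$. Again by (T3) at the prime $5$, the lifts of $\Sigma$ to degrees less than $n$ vanish. Hence $\Theta_n(\Sigma)$ is cuspidal.

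To see that it is nonzero, choose a subspace $U\subseteq V_0$ of dimension $j$, and let $\Phi=\Phi_0\otimes\Phi_1$. The integral over $[\rmO(U)]$ in (T1) equals
\begin{equation}\label{eq:period}
  \int_{[\Sp_j]}\overline{f(g)}\,f_0(g)\,\theta_{H^{2j}}(g,1;\Phi_1)\,dg,\qquad
  f_0(g)=\int_{[\rmO(U)]}\varepsilon(u)\,\theta_{V_0}(g,u;\Phi_0)\,du.
\end{equation}
For factorizable $\Phi_0$, the function $f_0$ is the product of a lift of $\varepsilon$ from $\rmO(U)$ to degree $j$ and a theta function of the complement of $U$ in $V_0$. Neither factor vanishes identically, so we can arrange that $f(1)f_0(1)\ne0$. After a partial Fourier transform,
\[
  \theta_{H^{2j}}(g,1;\Phi_1)=\sum_{x\in\mathrm{Mat}_{2j}(\QQ)}\Psi(xg),
\]
where $\Psi$ is an arbitrary Schwartz function on $\mathrm{Mat}_{2j}(\bbA)$. Take $\Psi\ge0$ with $\Psi(1)>0$, supported in a small neighborhood of $1$. If $\Psi(xg)\ne0$, then the symplectic Gram matrix of the rows of $x$ is integral and close to the standard one. So only $x\in\Sp_j(\QQ)$ contribute, and \eqref{eq:period} unfolds to $\int_{\Sp_j(\bbA)}\overline ff_0\Psi\,dg$. This is nonzero if the support of $\Psi$ is small enough.
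\end{proof}

\section{$(\fg,K)$-modules generated by cusp forms}\label{sec:cuspidal}

\subsection{Fourier coefficients attached to nilpotent elements}
Let $\Pi$ be an irreducible cuspidal automorphic representation of $\Mp_n(\bbA)$, and let $\psi$ be the standard character of $\QQ\backslash\bbA$. A nilpotent element $e\in\mathfrak{sp}_n(\QQ)$ belongs to a rational $\mathfrak{sl}_2$-triple with neutral element $h$, where $[h,e]=-2e$. Let $\mathbf U$ be the unipotent group with Lie algebra $\bigoplus_{m\ge2}\fg_m$. We say that $e$ \emph{occurs} in $\Pi$ if
\begin{equation}\label{eq:coefficient}
  f\longmapsto\int_{[\mathbf U]}f(u)\,\overline{\psi(\tr(e\log u))}\,du
\end{equation}
is nonzero on the smooth vectors of $\Pi$. The element $0$ always occurs. We use the following theorem of Gomez, Gourevitch, and Sahi, who treat finite central extensions of reductive groups.

\begin{theorem}[{\cite{GGS21}}]\label{thm:ggs}
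Suppose that $e$ occurs in $\Pi$, and that its orbit has maximal dimension among the elements that occur. Then $e$ does not lie in the Lie algebra of a proper Levi subgroup defined over $\QQ$.
\end{theorem}

We make this explicit, using the description of nilpotent orbits in~\cite{CM93}. Under the $\mathfrak{sl}_2$-triple, we have $\QQ^{2n}=\bigoplus_mS_m\otimes V_m$, where $S_m$ is irreducible of dimension $m$. The space $V_m$ is symplectic for odd $m$ and quadratic for even $m$, and the centralizer of the triple is the product of the isometry groups of the $V_m$. Theorem~\ref{thm:ggs} says that this centralizer contains no nontrivial split torus. In other words,
\begin{equation}\label{eq:anisotropic}
  V_m=0\quad\text{for odd $m$},\qquad V_m\text{ is anisotropic over $\QQ$}\quad\text{for even $m$}.
\end{equation}

Over $\RR$, we diagonalize each $V_m$. Then $e$ becomes an orthogonal sum of \emph{blocks}, each of which is a regular nilpotent element of some $\mathfrak{sp}_l(\RR)$. We call $l$ the degree of the block. The degrees add up to $n$. There are two conjugacy classes of regular nilpotent elements $e$ in $\mathfrak{sp}_l(\RR)$. They are distinguished by the sign of the quadratic form $\langle e^{2l-1}w,w\rangle$ of rank one, where $\langle\,,\rangle$ is the symplectic form.

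\begin{lemma}\label{la:blocks}
One can attach signs $\pm1$ to these two classes so that the following holds. For all $s_1,\dots,s_l\in\{\pm1\}$, the class of sign $s_l$ contains an element with lower left block $\operatorname{diag}(s_1,\dots,s_l)$.
\end{lemma}
\begin{proof}
Let $u_1,\dots,u_l,w_1,\dots,w_l$ be the standard symplectic basis. Consider the element $e\in\mathfrak{sp}_l(\RR)$ given by
\[
  eu_i=u_{i+1}+s_iw_i,\qquad ew_i=-w_{i-1},\qquad u_{l+1}=w_0=0.
\]
It has the required lower left block. It is strictly triangular in the ordered basis $u_1,\dots,u_l,w_l,\dots,w_1$, and $e^{2l-1}u_1=(-1)^{l-1}s_lw_1$. So it is regular nilpotent, and its class depends only on $s_l$ and changes with it.
\end{proof}

\subsection{The inequality}
We now combine \eqref{eq:anisotropic} with the results of Section~\ref{sec:walls}.

\begin{proposition}\label{prop:necessary}
If $\pi$ is cuspidal, then $\Sig(\pi)=\{a,\dots,n-b\}$ for an admissible pair $(a,b)$.
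\end{proposition}
\begin{proof}
Choose $\Pi$ with real component $\pi$, and choose $e$ as in Theorem~\ref{thm:ggs}. After fixing a suitable vector at the finite places, \eqref{eq:coefficient} becomes a nonzero Whittaker functional on $\pi^\infty$ for $(h,2\pi e)$. By Proposition~\ref{prop:whittaker} and \eqref{eq:block}, the set $\cS(\pi)$ contains $C(e')$ for every real conjugate $e'$ of $e$.

Let $r^+$ and $r^-$ be the numbers of blocks of $e$ of sign $+1$ and $-1$. Apply Lemma~\ref{la:blocks} to every block, with $s_1=\dots=s_{l-1}=1$. This gives a conjugate $e'$ such that $C(e')$ is nondegenerate and has exactly $r^-$ negative eigenvalues. With $s_1=\dots=s_{l-1}=-1$, we get one with exactly $r^+$ positive eigenvalues. So $\Sig(\pi)$ contains $r^-$ and $n-r^+$. By Proposition~\ref{prop:interval}, it is an interval $\{a,\dots,n-b\}$, and
\[
  a\le r^-,\qquad b\le r^+,\qquad a+b\le n.
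\]

The number of blocks of degree $1$ is $\dim V_2$. Suppose first that $V_2$ is definite or zero. Then all blocks of degree $1$ have the same sign, and every block of the other sign has degree at least $2$. Therefore
\[
  n\ge r^++r^-+\min(r^+,r^-)\ge a+b+\min(a,b).
\]
Suppose next that $V_2$ is indefinite. By \eqref{eq:anisotropic} and Meyer's theorem, $\dim V_2\le4$. Therefore
\[
  n\ge2(r^++r^-)-4\ge2a+2b-4.
\]
Assume that \eqref{eq:main} fails and, without loss of generality, that $a\le b$. Then
\[
  \max(a+b,\,2a+2b-4)\le n<2a+b.
\]
This forces $1\le a\le b\le3$. For $(a,b)=(1,1)$, $(1,2)$, $(1,3)$, we obtain $n=2$, $3$, $4$, respectively. For $(2,2)$ we obtain $n\in\{4,5\}$, for $(2,3)$ we obtain $n=6$, and for $(3,3)$ we obtain $n=8$. These are the exceptional pairs.
\end{proof}

\subsection{Proofs of the main theorems}
Order pairs componentwise. Inspection of the table shows that the exceptional pairs are maximal among the admissible pairs of their degree, and that every pair below an admissible one is admissible.

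\begin{proof}[Proof of Theorem~\ref{thm:I}]
The first statement follows from Lemma~\ref{la:spectrum} and Proposition~\ref{prop:necessary}. Pairs that satisfy \eqref{eq:main} are realized by Proposition~\ref{prop:discrete} and Lemma~\ref{la:full}. If $(a,b)$ is exceptional, then Propositions~\ref{prop:theta} and~\ref{prop:walls} give a cuspidal $\pi$ with $\Sig(\pi)\subseteq\{a,\dots,n-b\}$. Equality holds by Proposition~\ref{prop:necessary} and maximality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:II}]
If a cuspidal representation has walls of type $(a,b)$, then Propositions~\ref{prop:walls} and~\ref{prop:necessary} show that $(a,b)$ lies below an admissible pair. Conversely, Propositions~\ref{prop:discrete} and~\ref{prop:theta} provide the walls for every admissible pair other than $(0,0)$, which imposes no condition. This proves (1).

In (2), all irreducible summands of $\pi(F)$ have the same set $\Sig(\pi)=\{a\}$, so that $(a,n-a)$ is admissible. No exceptional pair in degree $n\ge5$ has sum $n$. Thus \eqref{eq:main} gives $a\in\{0,n\}$, and we apply Proposition~\ref{prop:interval}.

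In (3), let $\pi$ be an irreducible summand of $\pi(F)$. Identify $\fp^+\oplus\fp^-$ with the space of matrices $\begin{psmatrix}0&x\\y&0\end{psmatrix}$, where $x$ and $y$ are complex and symmetric. At the point $iI$, the principal symbol of $\Omega_{\alpha,\beta}$ is a nonzero multiple of $yx$ or of its transpose $xy$. By equivariance, a cyclic vector of $\pi$ is annihilated by elements of the enveloping algebra whose symbols are the entries of these products. So every element of the associated variety of $\pi$ has square zero. The variety of the annihilator of $\pi$ is the closure of the set of complex conjugates of these elements under the adjoint group~\cite{Vog91}. It contains every nilpotent element for which $\pi$ has a nonzero Whittaker functional with $h$ neutral~\cite{Mat87}.

Now choose $\Pi$ with real component $\pi$, and an irreducible cusp form $F'$ that comes from $\Pi$. We have shown that $e^2=0$ for every $e$ that occurs in $\Pi$. If $T$ is nondegenerate and $c(F';T,\,\cdot\,)\ne0$, then $e=\begin{psmatrix}0&0\\T&0\end{psmatrix}$ occurs, and its orbit has maximal dimension among the elements of square zero. By \eqref{eq:anisotropic}, the form $T$ is anisotropic, and hence it is definite, because $n\ge5$. Therefore $\Sig(\pi)\subseteq\{0,n\}$. Since $\Sig(\pi)$ is a nonempty interval, it equals $\{0\}$ or $\{n\}$, and Proposition~\ref{prop:interval} completes the proof.
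\end{proof}

\end{document}
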